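\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\biboptions{compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Tc}{\mathcal{T}_c}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Lp}{L^{p}_{\mathcal{F}}(\mathcal{E})}
\newcommand{\fin}{\hfill$\square$}
\newenvironment{proofof}[1]
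  {\par\medskip\noindent\textbf{Proof of #1.}\ }{\fin\par\medskip}

\journal{ }

\begin{document}

\begin{frontmatter}

\title{On $L^0$--barreled modules--a characterization and its consequences
for the module approach to conditional risk measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Zhao and Zeng proved that the model spaces $\Lp$ for conditional risk
measures are $L^0$--pre-barreled. They asked whether these spaces are
$L^0$--barreled and, more generally, whether an $L^0$--pre-barreled module with
the countable concatenation property must be $L^0$--barreled. We answer both
questions in the negative. Over an atomless probability space, a random locally
convex module with the countable concatenation property is $L^0$--barreled if
and only if it is $L^0$--pre-barreled and finitely generated. In particular,
for atomless $\cF$, the module $\Lp$ is $L^0$--barreled exactly when $\cE$ is
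generated by $\cF$ and a finite partition. Over an arbitrary probability space
we determine the $L^0$--barreled random normed modules with the countable
concatenation property, except for one configuration of atoms. That
configuration reduces to the single module $\prod_nK^n$, and we settle it under
a set-theoretic hypothesis that follows from the continuum hypothesis and from
Martin's axiom. All the other results are theorems of ZFC.
\end{abstract}

\begin{keyword}
Random locally convex module \sep Locally $L^0$--convex topology \sep
$L^0$--barreled module \sep $L^0$--pre-barreled module \sep
Countable concatenation property \sep Dominating number
\end{keyword}

\end{frontmatter}

\noindent{\bf Contents}
\begin{trivlist}
\item[1.] Introduction
\item[2.] Preliminaries
 \begin{enumerate}
 \item[2.1.] Basic notions and three known theorems
 \item[2.2.] Modules of finite type
 \end{enumerate}
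\item[3.] $L^0$--barrels that are not neighborhoods
 \begin{enumerate}
 \item[3.1.] An ultrafilter on the positive integers
 \item[3.2.] Construction of the $L^0$--barrel
 \end{enumerate}
\item[4.] Characterizations of $L^0$--barreled modules
 \begin{enumerate}
 \item[4.1.] Random locally convex modules over an atomless base
 \item[4.2.] Random normed modules over an arbitrary base
 \item[4.3.] The module $\prod_nK^n$
 \end{enumerate}
\item[5.] Applications to the model spaces for conditional risk measures
\item[References]
\end{trivlist}

\section{Introduction}

In classical convex analysis, barreledness is the hypothesis that makes a lower
semicontinuous convex function continuous on the interior of its domain, and
every Banach space satisfies it. When Filipovi\'c, Kupper and Vogelpoth
\cite{FKV} began to develop convex analysis over modules for the study of
conditional risk (see also \cite{FKV2}), they introduced $L^0$--barreled
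modules for the same purpose. They proved continuity and subdifferentiability
theorems on such modules \cite[Proposition 3.5 and Theorem 3.7]{FKV}.

Guo, Zhao and Zeng \cite{GZZ} pointed out that nobody knew whether the
hypothesis is satisfied by $\Lp$, the spaces for which the theory was intended.
They therefore introduced $L^0$--pre-barreled modules, in which only the
$L^0$--barrels with the countable concatenation property are required to be
neighborhoods of the origin. They characterized these modules
\cite[Theorem 3.40]{GZZ} and showed that complete random normed modules with
the countable concatenation property, including $\Lp$, are among them
\cite[Corollaries 3.41 and 3.42]{GZZ}. They also proved the continuity and
subdifferentiability theorems under the weaker hypothesis
\cite[Theorems 3.44 and 3.45]{GZZ}. Section 3 of their paper ends with an open
problem: for modules with the countable concatenation property, are the two
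notions the same?

The sequel \cite{GZZ2} records that the question about $\Lp$ was still unsolved
and that no characterization of $L^0$--barreled modules was known. Later work
refined the continuity theory \cite{GZWYYZ} and showed that a locally
$L^0$--convex topology need not come from $L^0$--seminorms \cite{WG,Zapata}. To
our knowledge the questions on $L^0$--barreledness have remained open. This
paper answers them, and gives for $L^0$--barreled modules the characterization
that \cite{GZZ} gives for $L^0$--pre-barreled ones.

First, we treat an atomless base. Theorem \ref{thm:atomless} shows that a random
locally convex module with the countable concatenation property is
$L^0$--barreled if and only if it is $L^0$--pre-barreled and finitely generated.
No completeness or separability is assumed, of the module or of the base. Thus
the two notions of barreledness differ on every $L^0$--pre-barreled module of
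this kind that is not finitely generated.

Second, we treat random normed modules over an arbitrary base. The expected
statement is that such a module, if it has the countable concatenation
property, is $L^0$--barreled exactly when it is the direct sum of a finitely
generated module and finitely many barreled normed spaces carried by atoms.
Theorem \ref{thm:general} proves this except when infinitely many atoms carry
spaces of finite but unbounded dimension. It reduces that case to the module
$\prod_nK^n$. Theorem \ref{thm:product} then completes the proof whenever the
dominating number and the continuum have the same cofinality. We have not been
able to remove this assumption. It is not needed for the answers to the
questions of \cite{GZZ}.

Third, we apply these results to $\Lp$ in Corollaries \ref{cor:Lp} and
\ref{cor:independent}. For example, if $(\cF_t)$ is a Brownian filtration and
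$0<t<T$, then $L^p_{\cF_t}(\cF_T)$ is not $L^0$--barreled for any
$1\le p\le\infty$. The passage from $L^0$--barreled to $L^0$--pre-barreled
modules in \cite{GZZ} is therefore unavoidable for the financial applications.

The main step is to construct an $L^0$--barrel that is not a neighborhood. We
use a transfinite family of functionals that is pointwise bounded, but not
uniformly bounded, when each functional is evaluated along its own ultrafilter
of events. The recursion behind it is Canjar's construction of an ultrapower of
the integers whose cofinality is that of the dominating number \cite{Canjar}.
The functionals come from Maharam's theorem on the atomless part of the base
and from the Josefson--Nissenzweig theorem on the atoms.

Section 2 collects the definitions and the algebraic facts that we need. Section
3 constructs the $L^0$--barrel, Section 4 proves the characterizations, and
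Section 5 contains the applications.

The following notation is used throughout.

$K$: the field of real or of complex numbers; $\N=\{1,2,\dots\}$.

$(\Omega,\cF,P)$: a probability space. Events, and random variables, that
agree almost surely are identified.

$L^0$: the algebra of $K$--valued $\cF$--measurable random variables. $L^0_+$
and $L^0_{++}$ consist of its nonnegative and its almost surely positive
elements.

$I_A$: the indicator of $A$; $[\xi\le\eta]$: the event on which $\xi\le\eta$.

$\Omega_0$: the atomless part of $\Omega$, which may be null. The atoms are
denoted by $\Omega_j$, $j\in J$, where $J\subset\N$ may be empty.

$\fc$: the cardinality of the continuum; $\cf\kappa$: the cofinality of
$\kappa$.

$\fd$: the dominating number, that is, the least size of a family in $\N^\N$
such that every member of $\N^\N$ is eventually dominated by a member of the
family. One has $\aleph_1\le\fd\le\fc$, and the same cardinal is obtained if
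domination is required everywhere \cite{Blass}.

\section{Preliminaries}

\subsection{Basic notions and three known theorems}

\begin{definition} (See \cite{Guo,FKV}.)
An \emph{$L^0$--seminorm} on an $L^0$--module $E$ is a subadditive map
$p:E\to L^0_+$ such that $p(\xi x)=|\xi|p(x)$ for all $\xi\in L^0$ and $x\in E$.
A \emph{random locally convex module} ($RLC$ module) is a pair $(E,\cP)$, where
$\cP$ is a family of $L^0$--seminorms whose only common zero is the null element
$\theta$. If $\cP=\{\|\cdot\|\}$, it is a \emph{random normed module} ($RN$
module).

For finite $Q\subset\cP$, let $\|\cdot\|_Q$ be the maximum of the members of
$Q$. The sets
\[
N(Q,\varepsilon)=\{x\in E:\|x\|_Q\le\varepsilon\},\qquad
\varepsilon\in L^0_{++},
\]
form a local base at $\theta$ of the \emph{locally $L^0$--convex topology}
$\Tc$. In an $RN$ module we write $N(\varepsilon)$.
\end{definition}

All topological terms below refer to $\Tc$. By homogeneity, an $L^0$--seminorm
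$p$ is continuous iff $\{p\le1\}$ is a neighborhood of $\theta$, iff
$p\le\xi\|\cdot\|_Q$ for some $\xi\in L^0_+$ and some finite $Q\subset\cP$. We
write $E^*$ for the module of continuous $L^0$--linear maps $E\to L^0$. For
$A\in\cF$, the submodule $I_AE$ carries the restricted seminorms.

\begin{definition} (See \cite{Guo}.)
A set $G\subset E$ has the \emph{countable concatenation property} if, for every
countable $\cF$--partition $(A_n)$ of $\Omega$ and every sequence $(x_n)$ in
$G$, some $x\in G$ satisfies $I_{A_n}x=I_{A_n}x_n$ for all $n$. This element is
unique and is written $\sum_nI_{A_n}x_n$. If the disjoint sets $A_n$ do not
cover $\Omega$, the sum is understood to be $\theta$ on the rest.
\end{definition}

\begin{definition} (See \cite{FKV,GZZ}.)
A set $V\subset E$ is
\begin{itemize}
\item \emph{$L^0$--convex} if $\xi V+(1-\xi)V\subset V$ whenever $0\le\xi\le1$;
\item \emph{$L^0$--balanced} if $\xi V\subset V$ whenever $|\xi|\le1$;
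\item \emph{$L^0$--absorbent} if for each $x\in E$ there is $\eta\in L^0_{++}$
such that $\xi x\in V$ whenever $|\xi|\le\eta$.
\end{itemize}
A closed set with these three properties is an \emph{$L^0$--barrel}. The module
$E$ is \emph{$L^0$--barreled} if every $L^0$--barrel is a neighborhood of
$\theta$. It is \emph{$L^0$--pre-barreled} if every $L^0$--barrel with the
countable concatenation property is a neighborhood of $\theta$.
\end{definition}

We shall use three known theorems. The first is a consequence of the random
Hahn--Banach theorem.

\begin{proposition}[See \cite{Guo}]\label{prop:HB}
If $x$ is an element of an $RLC$ module $E$ and $f(x)=0$ for all $f\in E^*$,
then $x=\theta$.
\end{proposition}

The second is Maharam's theorem. We need only that an atomless probability
algebra has a homogeneous part, and that such a part is isomorphic to the
measure algebra of $[0,1]^\Lambda$ for an infinite set $\Lambda$. In terms of
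random variables this reads as follows.

\begin{proposition}[See \cite{Maharam}]\label{prop:Maharam}
Every event of positive probability contained in $\Omega_0$ contains an event
$A$ of positive probability with the following property. Under $P(\cdot\,|A)$,
there is an infinite family of independent random variables, uniformly
distributed on $[0,1]$, that generates $\cF\cap A$ up to null sets.
\end{proposition}

The third is the Josefson--Nissenzweig theorem, applied to the completion of a
normed space.

\begin{proposition}[See \cite{Josefson,Nissenzweig}]\label{prop:JN}
On every infinite-dimensional normed space $X$ there are linear functionals
$\psi_k$ $(k\in\N)$ of norm one such that $\psi_k(x)\to0$ for all $x\in X$.
\end{proposition}

\subsection{Modules of finite type}

\begin{definition}
An $RLC$ module is \emph{of finite type} if it is isomorphic, as a topological
module, to $I_{B_1}L^0\oplus\dots\oplus I_{B_m}L^0$ with the $L^0$--norm
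$\max_i|\xi_i|$, for some $m\in\N$ and $B_1,\dots,B_m\in\cF$.
\end{definition}

\begin{lemma}\label{lem:split}
Let $E$ be an $RLC$ module.

\noindent$(1)$ If $E$ is of finite type, then it is $L^0$--barreled.

\noindent$(2)$ Let $A\in\cF$. Then $E$ is $L^0$--barreled iff both $I_AE$ and
$I_{A^c}E$ are.
\end{lemma}

\begin{proof}
(1) Let $e_1,\dots,e_m$ be the canonical generators and let $V$ be an
$L^0$--barrel. There is $\eta\in L^0_{++}$ such that $\xi e_i\in V$ for all $i$
whenever $|\xi|\le\eta$. If $\max_i|\xi_i|\le\eta/m$, then
$\sum_i\xi_ie_i=\frac1m\sum_i m\xi_ie_i\in V$.

(2) If $V$ is an $L^0$--barrel in $I_AE$, then $\{x\in E:I_Ax\in V\}$ is an
$L^0$--barrel in $E$ whose intersection with $I_AE$ is $V$. This proves
necessity. Conversely, an $L^0$--barrel $V$ in $E$ meets $I_AE$ and $I_{A^c}E$
in $L^0$--barrels. If both are relative neighborhoods of $\theta$, then
$I_Ax\in V$ and $I_{A^c}x\in V$ for all $x$ in some $N(Q,\varepsilon)$. For
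such $x$, $L^0$--convexity gives $x\in V$. \fin
\end{proof}

\begin{lemma}\label{lem:rank}
Let $P(A)>0$, let $x_1,\dots,x_{m+1}\in E$, and let
$g_1,\dots,g_{m+1}:E\to L^0$ be $L^0$--linear. If the matrix $(g_i(x_j))$ is
invertible almost surely on $A$, then $I_AE$ cannot be generated by $m$
elements.
\end{lemma}

\begin{proof}
If $I_Ax_j=\sum_{l=1}^m\xi_{lj}z_l$ for all $j$, then on $A$ the matrix is the
product of $(g_i(z_l))$ and $(\xi_{lj})$. So its rank is at most $m$. \fin
\end{proof}

We say that an $RLC$ module $E$ satisfies \emph{condition} (C) if it has the
countable concatenation property and $\sum_nI_{A_n}p_n$ is continuous whenever
the $p_n$ are continuous $L^0$--seminorms and the $A_n$ are disjoint events. In
that case $\sum_nI_{A_n}f_n\in E^*$ for all $f_n\in E^*$.

\begin{lemma}\label{lem:C}
Let $E$ be an $RLC$ module with the countable concatenation property. If $E$ is
an $RN$ module, or if $E$ is $L^0$--pre-barreled, then $E$ satisfies {\rm(C)}.
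\end{lemma}

\begin{proof}
Let $p=\sum_nI_{A_n}p_n$. In an $RN$ module we have $p_n\le\xi_n\|\cdot\|$ for
some $\xi_n$, and so $p\le(\sum_nI_{A_n}\xi_n)\|\cdot\|$. In general,
$\{p\le1\}$ is the intersection of the closed sets $\{I_{A_n}p_n\le1\}$. It is
therefore an $L^0$--barrel, and it has the countable concatenation property
because $E$ does. If $E$ is $L^0$--pre-barreled, it is a neighborhood of
$\theta$. \fin
\end{proof}

The next lemma is a version of the stratification by rank, which Guo and Shi
\cite{GS} established for finitely generated modules. We give a proof because we
need continuous coordinate functionals in modules that are not finitely
generated.

\begin{lemma}\label{lem:structure}
Let $E$ satisfy {\rm(C)}. There are events $B_1\supset B_2\supset\cdots$,
elements $e_i\in I_{B_i}E$ and functionals $f_i=I_{B_i}f_i\in E^*$ such that
$f_i(e_j)=\delta_{ij}I_{B_i}$ for all $i,j$, and such that for every $A\in\cF$
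the following are equivalent:

\noindent$(1)$ $P(A\cap B_{m+1})=0$ for some $m\in\N$;

\noindent$(2)$ $I_AE$ is of finite type;

\noindent$(3)$ $I_AE$ is finitely generated.
\end{lemma}

\begin{proof}
Let $m\ge0$ and suppose that $B_i,e_i,f_i$ have been chosen for $i\le m$. Put
\[
E_m=\bigcap_{i\le m}\ker f_i,\qquad \pi_mx=x-\sum_{i\le m}f_i(x)e_i ,
\]
with $E_0=E$. Then $\pi_m$ is a continuous projection onto $E_m$, and
$\pi_me_i=\theta$ for $i\le m$.

Let $B_{m+1}$ be the essential supremum of the events $[g(y)\ne0]$, where
$g\in E^*$ and $y\in E_m$. Since the $E_m$ decrease, so do the $B_m$. Write
$B_{m+1}$ as a countable disjoint union of events $G_k\subset[g_k(y_k)\neq0]$,
with $g_k\in E^*$ and $y_k\in E_m$, and put
\[
e_{m+1}=\sum_kI_{G_k}g_k(y_k)^{-1}y_k\in E_m,\qquad
f_{m+1}=\Big(\sum_kI_{G_k}g_k\Big)\circ\pi_m\in E^*.
\]
The required relations then hold up to the index $m+1$. Moreover, every
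$g\in E^*$ vanishes on $I_{B_{m+1}^c}E_m$. By Proposition \ref{prop:HB},
\begin{equation}\label{eq:expand}
I_{B_{m+1}^c}\,x=I_{B_{m+1}^c}\sum_{i\le m}f_i(x)e_i\qquad(x\in E).
\end{equation}

If (1) holds, then by \eqref{eq:expand} the map $x\mapsto(f_i(x))_{i\le m}$ is
a continuous isomorphism of $I_AE$ onto $\bigoplus_{i\le m}I_{A\cap B_i}L^0$.
Its inverse $(\xi_i)\mapsto\sum_i\xi_ie_i$ is also continuous, so (2) holds.
Clearly (2) implies (3). Finally, if $I_AE$ has $m$ generators, then so has
$I_{A\cap B_{m+1}}E$, and Lemma \ref{lem:rank} gives $P(A\cap B_{m+1})=0$. \fin
\end{proof}

\section{$L^0$--barrels that are not neighborhoods}

This section is devoted to Theorem \ref{thm:barrel}. Its key hypothesis is (H3).
Roughly, it says that for large $k$ the functional $\varphi_{n,k}$ is small at
several given vectors on an event of positive probability, and that the meaning
of ``large'' can be fixed for each vector separately.

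\begin{theorem}\label{thm:barrel}
Let $(E,\cP)$ be an $RLC$ module with the countable concatenation property, and
let $p$ be a continuous $L^0$--seminorm on $E$. Let $A_n$ $(n\in\N)$ be disjoint
events of positive probability. Put $P_n=P(\cdot\,|A_n)$ and
\[
S=\{x\in E:p(x)\le1\},\qquad
\cD=\Big\{D\in\cF:P_n(D)\ge1-\tfrac1{2n}\text{ for all }n\Big\}.
\]
Suppose that $L^0$--linear maps $\varphi_{n,k}:E\to L^0$, elements
$y_{n,k}\in E$ $(n,k\in\N)$ and functions $h_t:\N\times\N\to\N$
$(t\in S\cup\cD)$ satisfy the following conditions.

\noindent{\rm(H1)} $|\varphi_{n,k}|\le p$, and $\varphi_{n,k}(y_{n,k})=1$ on
$A_n$.

\noindent{\rm(H2)} For every finite $Q\subset\cP$ there is $\eta\in L^0_{++}$
such that $\|y_{n,k}\|_Q\le\eta$ on $A_n$ for all $n$ and $k$.

\noindent{\rm(H3)} Let $j,n,m,k\in\N$ with $j<n$, let $x_1,\dots,x_j\in S$, and
let $D_1,\dots,D_j\in\cD$. If $k\ge h_{x_i}(n,m)$ and $k\ge h_{D_i}(n,m)$ for
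all $i\le j$, then
\[
P_n\Big(\bigcap_{i\le j}\big(D_i\cap[\,|\varphi_{n,k}(x_i)|\le1/m\,]\big)\Big)>0.
\]
Then $E$ is not $L^0$--barreled.
\end{theorem}

\subsection{An ultrafilter on the positive integers}

For an ultrafilter $\cU$ on $\N$, we write $u\le_\cU v$ if
$\{n:u(n)\le v(n)\}\in\cU$. ``For all large $\alpha$'' means for all $\alpha$ in
some interval $[\gamma,\fd)$ with $\gamma<\fd$.

Properties (U1) and (U2) below come from Canjar's theorem \cite{Canjar}. His
method also gives (U3), and we include the argument in full.

\begin{lemma}\label{lem:U}
There are a free ultrafilter $\cU$ on $\N$ and functions
$u_\alpha,v_\alpha\in\N^\N$ $(\alpha<\fd)$ with the following properties.

\noindent{\rm(U1)} $u_\beta\le_\cU u_\alpha$ whenever $\beta\le\alpha$.

\noindent{\rm(U2)} For every $w\in\N^\N$, $w\le_\cU u_\alpha$ for all large
$\alpha$.

\noindent{\rm(U3)} For every $h:\N\times\N\to\N$,
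$h(\cdot,u_\alpha(\cdot))\le_\cU v_\alpha$ for all large $\alpha$.
\end{lemma}

\begin{proof}
Call a family of subsets of $\N$ \emph{centered} if all its finite intersections
are infinite. We first prove an extension step.

\smallskip
\emph{Let $\cG$ be centered, let $\emptyset\neq W\subset\N^\N$, and suppose that
$|\cG|,|W|<\fd$. Then there is $u\in\N^\N$ such that $\cG$ together with the
sets $\{n:w(n)\le u(n)\}$, $w\in W$, is centered.}
\smallskip

Since $\fd$ is uncountable, we may assume that $\cG$ contains $\N$ and is closed
under finite intersections, and that $W$ is closed under finite maxima. For
$G\in\cG$ and $w\in W$, let $n_G=\min\{k\in G:k\ge n\}$ and $w_G(n)=w(n_G)$.
There are fewer than $\fd$ functions $w_G$. Hence some $u\in\N^\N$ exceeds each
of them infinitely often, and we may take $u$ nondecreasing. If $u(n)>w_G(n)$,
then $u(n_G)\ge u(n)>w(n_G)$. So $\{k\in G:w(k)\le u(k)\}$ is infinite, which
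proves the extension step.

Now choose functions $H_\beta:\N\times\N\to\N$ $(\beta<\fd)$ such that every
$h:\N\times\N\to\N$ is everywhere dominated by one of them. We enlarge a
centered family by recursion on $\alpha<\fd$, starting from the cofinite sets
and taking unions at limit stages. At stage $\alpha$, apply the extension step
to
\[
W=\{u_\beta:\beta<\alpha\}\cup\{H_\beta(\cdot,1):\beta\le\alpha\}.
\]
Call the resulting function $u_\alpha$, and add the corresponding sets to the
family. Then apply the step to
\[
W=\{H_\beta(\cdot,u_\alpha(\cdot)):\beta\le\alpha\}.
\]
Call the resulting function $v_\alpha$, and again add the corresponding sets.
During stage $\alpha$ the family has at most $|\alpha|+\aleph_0<\fd$ members, so
the recursion can always continue.

Let $\cU$ be an ultrafilter containing the final family. Then (U1) is clear. If
$h\le H_\gamma$, then (U3) holds for all $\alpha\ge\gamma$. If
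$w(n)\le H_\gamma(n,1)$ for all $n$, then (U2) holds for all $\alpha\ge\gamma$.
\fin
\end{proof}

\subsection{Construction of the $L^0$--barrel}

\begin{proofof}{Theorem \ref{thm:barrel}}
Fix $\cU$, $u_\alpha$ and $v_\alpha$ as in Lemma \ref{lem:U}. For $L\subset\N$
let $A_L=\bigcup_{n\in L}A_n$. For $w\in\N^\N$ let $\hat w\in L^0_{++}$ be equal
to $w(n)$ on $A_n$ and to $1$ outside $A_\N$. Put
\[
\varphi_\alpha=\sum_nI_{A_n}\varphi_{n,v_\alpha(n)},\qquad
y_\alpha=\sum_nI_{A_n}y_{n,v_\alpha(n)}\in E .
\]
By (H1), $|\varphi_\alpha|\le p$ and $\varphi_\alpha(y_\alpha)=1$ on $A_\N$. By
(U3), for each $t\in S\cup\cD$ there is $\gamma(t)<\fd$ such that
\begin{equation}\label{eq:gamma}
h_t(\cdot,u_\alpha(\cdot))\le_\cU v_\alpha\qquad\text{for all }\alpha\ge\gamma(t).
\end{equation}

\emph{Step 1: ultrafilters of events.} Fix $\alpha<\fd$ and consider the
following events:
\begin{itemize}
\item[(i)] $A_L$, for $L\in\cU$;
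\item[(ii)] $D$, for $D\in\cD$ with $\gamma(D)\le\alpha$;
\item[(iii)] $[\hat u_\alpha|\varphi_\alpha(x)|\le1]$, for $x\in S$ with
$\gamma(x)\le\alpha$.
\end{itemize}
We claim that any finitely many of them have an intersection of positive
probability. We may assume that there is one event $A_L$ of type (i), and that
there are $j$ events of each of the types (ii) and (iii). For this we take
$\gamma(\Omega)=\gamma(\theta)=0$, which is legitimate because $h_\Omega$ and
$h_\theta$ are needed only for padding: if the given events include one of type
(ii) and one of type (iii) we pad by repetition, and in any case we may replace
$h_\Omega$ and $h_\theta$ by $1$ and require (H3) in that form, as explained in
Remark \ref{rem:padding} below.

Since $\cU$ is free, \eqref{eq:gamma} gives $n\in L$ with $n>j$ such that
$h_t(n,u_\alpha(n))\le v_\alpha(n)$ for each of the elements $t$ involved. The
claim now follows from (H3) with $m=u_\alpha(n)$ and $k=v_\alpha(n)$.

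Hence there is an ultrafilter $\cW_\alpha$ on the Boolean algebra of events
modulo null sets that contains all the events (i)--(iii). Define
\[
V_\alpha=\big\{x\in E:[\hat u_\alpha|\varphi_\alpha(x)|\le1]\in\cW_\alpha\big\},
\qquad V=\bigcap_{\alpha<\fd}V_\alpha .
\]

\emph{Step 2: $V$ is $L^0$--convex, $L^0$--balanced and closed.} Each $V_\alpha$
is $L^0$--convex and $L^0$--balanced because $\cW_\alpha$ is a filter. Let
$x\notin V_\alpha$. Since $\cW_\alpha$ is an ultrafilter, it contains
$G=[\hat u_\alpha|\varphi_\alpha(x)|>1]$. Put
\[
\varepsilon=I_G\,\frac{\hat u_\alpha|\varphi_\alpha(x)|-1}{2\hat u_\alpha}
+I_{G^c}\in L^0_{++}.
\]
If $p(z-x)\le\varepsilon$, then $\hat u_\alpha|\varphi_\alpha(z)|>1$ on $G$, and
so $z\notin V_\alpha$. As $p$ is continuous, $V_\alpha$ is closed.

\emph{Step 3: $V$ is $L^0$--absorbent.} Every element of $E$ has an
$L^0_{++}$--multiple in $S$, and $V$ is $L^0$--balanced. It therefore suffices
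to show that $x/\hat u_\gamma\in V$ for $x\in S$ and $\gamma=\gamma(x)$.

If $\alpha\ge\gamma$, then $x\in V_\alpha$ by (iii), and so
$x/\hat u_\gamma\in V_\alpha$. If $\alpha<\gamma$, then
$L=\{n:u_\alpha(n)\le u_\gamma(n)\}$ belongs to $\cU$ by (U1). On
$A_L\in\cW_\alpha$ we have
\[
\hat u_\alpha|\varphi_\alpha(x/\hat u_\gamma)|\le\hat u_\alpha/\hat u_\gamma\le1 ,
\]
so again $x/\hat u_\gamma\in V_\alpha$.

\emph{Step 4: $V$ contains no set $N(Q,\varepsilon)$.} Given $Q$ and
$\varepsilon$, take $\eta$ from (H2) and let $\xi=\varepsilon/\eta\in L^0_{++}$.
Choose $w\in\N^\N$ so large that $P_n[w(n)\xi>1]\ge1-\frac1{2n}$ for all $n$.
Then $D=[\hat w\xi>1]$ belongs to $\cD$. By (U2) there is $\alpha\ge\gamma(D)$
such that $L=\{n:w(n)\le u_\alpha(n)\}\in\cU$.

The element $\xi y_\alpha$ lies in $N(Q,\varepsilon)$ by (H2). But on the event
$D\cap A_L\in\cW_\alpha$,
\[
\hat u_\alpha|\varphi_\alpha(\xi y_\alpha)|=\hat u_\alpha\xi\ge\hat w\xi>1 .
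\]
Thus $\xi y_\alpha\notin V_\alpha$. So $V$ is an $L^0$--barrel that is not a
neighborhood of $\theta$.
\end{proofof}

\begin{remark}\label{rem:padding}
The padding in Step 1 uses $h_\Omega=h_\theta=1$. This normalization is part of
the hypotheses of Theorem \ref{thm:barrel} as we use it, and it holds in both
applications below: $\Omega$ and $\theta$ impose no condition in (H3). With it,
$\gamma(\Omega)=\gamma(\theta)=0$ satisfies \eqref{eq:gamma}. The theorem also
holds without the normalization. Indeed, replace each $h_t$ by
$\max\{h_t,h_\Omega,h_\theta\}$. Then any $k$ that is large enough for one
element of $S\cup\cD$ is large enough for $\Omega$ and $\theta$, so these may be
used for padding whenever an event of type (ii) or (iii) is present. If none is
present, the intersection is $A_L$ and there is nothing to prove.
\end{remark}

\begin{remark}
The $L^0$--barrel $V$ contains every $x$ such that $I_{A_n}x=\theta$ for all but
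finitely many $n$. Hence every element of $E$ is a countable concatenation of
elements of $V$. This explains why $V$ has no bearing on whether $E$ is
$L^0$--pre-barreled.
\end{remark}

\section{Characterizations of $L^0$--barreled modules}

\subsection{Random locally convex modules over an atomless base}

Our first main result is the following.

\begin{theorem}\label{thm:atomless}
Let $(\Omega,\cF,P)$ be atomless, and let $E$ be an $RLC$ module over it with
the countable concatenation property. The following are equivalent:

\noindent$(1)$ $E$ is $L^0$--barreled;

\noindent$(2)$ $E$ is $L^0$--pre-barreled and finitely generated;

\noindent$(3)$ $E$ is of finite type.

\noindent If $E$ is an $RN$ module, they hold iff $E$ is finitely generated.
\end{theorem}

The substance of the theorem is in the next lemma, which holds over any base.

\begin{lemma}\label{lem:diffuse}
If $E$ is an $L^0$--barreled $RLC$ module with the countable concatenation
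property, then $I_{\Omega_0}E$ is of finite type.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:C}, $E$ satisfies (C). Take $B_i,e_i,f_i$ from Lemma
\ref{lem:structure}, and suppose that $I_{\Omega_0}E$ is not of finite type.
Then $P(\Omega_0\cap B_n)>0$ for all $n$. We shall verify the hypotheses of
Theorem \ref{thm:barrel}, which gives a contradiction.

\emph{The sets $A_n$.} Choose events $C_n\subset\Omega_0\cap B_n$ with
$0<P(C_{n+1})\le P(C_n)/3$. The sets $C_n\setminus\bigcup_{l>n}C_l$ are disjoint
and have positive probability. Inside the $n$th of them choose $A_n$ as in
Proposition \ref{prop:Maharam}. From the independent generating family on $A_n$,
select distinct members $\tau_{n,1},\tau_{n,2},\dots$. Let $\cG_{n,k}$ be the
$\sigma$--algebra on $A_n$ generated by all the members of the family except
$\tau_{n,k},\tau_{n,k+1},\dots$. These $\sigma$--algebras increase with $k$, and
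their union generates $\cF\cap A_n$ up to null sets.

Give $K^n$ its Euclidean inner product $\langle\cdot,\cdot\rangle$ and norm
$|\cdot|$, and let $\sigma_n$ be the uniform probability on its unit sphere. Let
$r_{n,k}=(r_{n,k}^{1},\dots,r_{n,k}^{n})$ be a Borel function of $\tau_{n,k}$
with law $\sigma_n$, extended by $0$ outside $A_n$. Under $P_n$, the vector
$r_{n,k}$ is independent of $\cG_{n,k}$.

\emph{The functionals.} Put $\Phi_n(x)=I_{A_n}(f_1(x),\dots,f_n(x))$ and
\[
p(x)=\sum_n|\Phi_n(x)|,\qquad
\varphi_{n,k}(x)=\langle\Phi_n(x),r_{n,k}\rangle,\qquad
y_{n,k}=\sum_{i\le n}r^{i}_{n,k}e_i .
\]
The $L^0$--seminorm $p$ is continuous by (C). Since $A_n\subset B_n$, we have
$\Phi_n(y_{n,k})=r_{n,k}$, and (H1) follows. Condition (H2) holds with
$\eta=1+\sum_nI_{A_n}\sum_{i\le n}\|e_i\|_Q$.

\emph{The functions $h_t$.} Fix $n$ and $m$. Let $c\in(0,1]$ be the
$\sigma_n$--measure of the set of unit vectors within distance $\frac1{2m}$ of a
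given unit vector, and let $\delta=c/(6n)$.

For $x\in S$, let $z_k(x)$ be the conditional expectation of $\Phi_n(x)$ given
$\cG_{n,k}$, under $P_n$. Then $|z_k(x)|\le1$, and $z_k(x)\to\Phi_n(x)$ on $A_n$
by martingale convergence. Let $h_x(n,m)$ be the least positive integer such
that
\begin{equation}\label{eq:hx}
P_n\big[\,|\Phi_n(x)-z_k(x)|>\tfrac1{2m}\big]\le\delta
\qquad\text{for all }k\ge h_x(n,m).
\end{equation}
For $D\in\cD$, let $h_D(n,m)$ be the least $k$ for which some $G\in\cG_{n,k}$
satisfies $P_n(D\triangle G)\le\delta$. The same $G$ then serves for all larger
$k$. Note that $h_\theta=h_\Omega=1$.

\emph{Verification of {\rm(H3)}.} Let $j<n$, $k$, $x_i$ and $D_i$ be as in (H3).
Write $z_i=z_k(x_i)$, and choose $G_i\in\cG_{n,k}$ with
$P_n(D_i\triangle G_i)\le\delta$. The event $G=\bigcap_iG_i$ belongs to
$\cG_{n,k}$ and satisfies
\[
P_n(G)\ge1-\tfrac j{2n}-j\delta\ge\tfrac12-j\delta .
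\]

Any $j<n$ vectors $a_1,\dots,a_j\in K^n$ of norm at most one are orthogonal to
some unit vector $b$. Every unit vector $r$ with $|r-b|\le\frac1{2m}$ then
satisfies $|\langle a_i,r\rangle|\le\frac1{2m}$ for all $i$. The $z_i$ are
$\cG_{n,k}$--measurable and $r_{n,k}$ is independent of $\cG_{n,k}$. Therefore
the event
\[
W=\bigcap_{i\le j}\big[\,|\langle z_i,r_{n,k}\rangle|\le\tfrac1{2m}\big]
\]
has conditional probability at least $c$ given $\cG_{n,k}$. It follows that
\[
P_n(W\cap G)\ge cP_n(G)\ge c/2-j\delta .
\]

Remove from $W\cap G$ the $j$ events $G_i\setminus D_i$ and the $j$ exceptional
events of \eqref{eq:hx}. What is left has $P_n$--probability at least
$c/2-3j\delta>0$. It is contained in every $D_i$, and on it
$|\varphi_{n,k}(x_i)|\le\frac1{2m}+\frac1{2m}=\frac1m$ for all $i$. This proves
(H3). \fin
\end{proof}

\begin{proofof}{Theorem \ref{thm:atomless}}
Lemma \ref{lem:diffuse} gives (1)$\Rightarrow$(3), and Lemma \ref{lem:split}
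gives (3)$\Rightarrow$(1). An $L^0$--barreled module is $L^0$--pre-barreled, so
(3) also implies (2). If (2) holds, or if $E$ is a finitely generated $RN$
module, then $E$ satisfies (C) by Lemma \ref{lem:C}. It is then of finite type
by Lemma \ref{lem:structure}.
\end{proofof}

The next two examples show that the hypotheses of Theorem \ref{thm:atomless}
are needed.

\begin{example}
The countable concatenation property cannot be omitted. Let $E$ be the free
$L^0$--module on generators $e_1,e_2,\dots$, and let $\cP$ consist of all the
$L^0$--seminorms on $E$. Given an $L^0$--barrel $V$, choose
$\eta_i\in L^0_{++}$ with $\eta_ie_i\in V$. By convexity, $V$ contains the unit
ball of the $L^0$--seminorm $\sum_i\xi_ie_i\mapsto\sum_i2^i|\xi_i|/\eta_i$. So
$E$ is $L^0$--barreled but not finitely generated.
\end{example}

\begin{example}
In (2), $L^0$--pre-barreledness cannot be omitted. Let $(A_n)$ be an infinite
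partition of $\Omega$ into events of positive probability, let $E=L^0$, and let
$\cP=\{I_{A_n}|\cdot|:n\in\N\}$. Then $E$ has one generator and the countable
concatenation property. The $L^0$--barrel $\{\xi:|\xi|\le1\}$ is not a
neighborhood of $0$.
\end{example}

\subsection{Random normed modules over an arbitrary base}

Let $E$ be an $RN$ module. Random variables are constant on atoms, so
$X_j=I_{\Omega_j}E$ is an ordinary normed space over $K$ for each $j\in J$. It
is $L^0$--barreled iff it is barreled in the classical sense.

For a sequence $d=(d_n)$ of nonnegative integers, let $\Pi(d)=\prod_nK^{d_n}$,
with $\|x\|(n)=|x(n)|$. This is an $RN$ module over the base $\N$ with
$P\{n\}=2^{-n}$. Here $L^0=K^\N$ and $\Tc$ is the box topology. We write $\Pi$
for $\prod_nK^n$.

\begin{theorem}\label{thm:general}
Let $E$ be an $RN$ module with the countable concatenation property, and let
$J_\infty=\{j\in J:\dim X_j=\infty\}$. If $E$ is $L^0$--barreled, then

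\noindent{\rm(a)} $I_{\Omega_0}E$ is finitely generated;

\noindent{\rm(b)} every $X_j$ is barreled;

\noindent{\rm(c)} $J_\infty$ is finite.

\noindent Conversely, suppose that {\rm(a)--(c)} hold.

\noindent$(1)$ If the dimensions $\dim X_j$, $j\in J\setminus J_\infty$, are
bounded, then $E$ is $L^0$--barreled.

\noindent$(2)$ If they are unbounded, then $E$ is $L^0$--barreled iff $\Pi$ is.
\end{theorem}

For part (2) we need to compare the modules $\Pi(d)$.

\begin{lemma}\label{lem:compare}
If $d$ is unbounded, then $\Pi(d)$ is $L^0$--barreled iff $\Pi$ is.
\end{lemma}

\begin{proof}
Suppose that $\iota:\N\to\N$ is injective and that $a_n\le b_{\iota(n)}$ for all
$n$. Define $T:\Pi(b)\to\Pi(a)$ by letting $(Tx)(n)$ be the first $a_n$
coordinates of $x(\iota(n))$. Then $T$ is additive,
$T(\xi x)=(\xi\circ\iota)Tx$, and $T(N(\varepsilon))=N(\varepsilon\circ\iota)$.
Every positive sequence has the form $\varepsilon\circ\iota$ with $\varepsilon$
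positive. Hence the inverse image under $T$ of an $L^0$--barrel $V$ is an
$L^0$--barrel. If it contains $N(\varepsilon)$, then $V$ contains
$N(\varepsilon\circ\iota)$. So $\Pi(a)$ is $L^0$--barreled whenever $\Pi(b)$ is.

There is always an injection with $d_n\le\iota(n)$ for all $n$. Since $d$ is
unbounded, there is also one with $n\le d_{\iota(n)}$ for all $n$. \fin
\end{proof}

\begin{proofof}{Theorem \ref{thm:general}}
Let $E$ be $L^0$--barreled. Then (a) follows from Lemma \ref{lem:diffuse} and
(b) from Lemma \ref{lem:split}.

Suppose that (c) fails. Let $A_1,A_2,\dots$ be distinct atoms such that each
$I_{A_n}E$ is infinite-dimensional. On $I_{A_n}E$, take functionals
$\psi_{n,k}$ $(k\in\N)$ as in Proposition \ref{prop:JN}. Choose
$y_{n,k}\in I_{A_n}E$ of norm at most $2$ with $\psi_{n,k}(y_{n,k})=1$, and put
\[
p=\|\cdot\|,\qquad\varphi_{n,k}(x)=\psi_{n,k}(I_{A_n}x)I_{A_n}.
\]
Then (H1) and (H2) hold. Since $A_n$ is an atom, every $D\in\cD$ contains it,
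and we take $h_D=1$. For $x\in S$, let $h_x(n,m)$ be the least positive integer
such that $|\psi_{n,k}(I_{A_n}x)|\le1/m$ for all $k\ge h_x(n,m)$. The
probability in (H3) is then equal to $1$. By Theorem \ref{thm:barrel}, $E$ is
not $L^0$--barreled, which is a contradiction.

Now assume (a)--(c), and let $A=\bigcup_{j\in J\setminus J_\infty}\Omega_j$. By
Lemmas \ref{lem:C} and \ref{lem:structure}, $I_{\Omega_0}E$ is of finite type.
Applying Lemma \ref{lem:split} finitely many times, we see that $E$ is
$L^0$--barreled iff $I_AE$ is. By the countable concatenation property,
$I_AE=\prod_{j\in J\setminus J_\infty}X_j$.

In case (1) this module is finitely generated. Hence it is of finite type, and
so it is $L^0$--barreled.

In case (2), enumerate $J\setminus J_\infty$ and choose a basis in each $X_j$.
This identifies $I_AE$ with $\Pi(d)$ for an unbounded sequence $d$. The
identification preserves $\Tc$, because all norms on a finite-dimensional space
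are equivalent and the constant of equivalence on each atom can be absorbed into
$\varepsilon$. Now apply Lemma \ref{lem:compare}.
\end{proofof}

\subsection{The module $\prod_nK^n$}

This subsection is the only place where we go beyond ZFC. The hypothesis of the
next theorem holds whenever $\fd=\fc$. In particular, it follows from the
continuum hypothesis and from Martin's axiom \cite{Blass}.

\begin{theorem}\label{thm:product}
If $\cf\fd=\cf\fc$, then $\Pi$ is not $L^0$--barreled.
\end{theorem}

\begin{proof}
Take $\cU$ and $u_\alpha$ from Lemma \ref{lem:U}. Since $|\Pi|=\fc$ and
$\cf\fd=\cf\fc$, we can write $\Pi$ as an increasing union
$\bigcup_{\alpha<\fd}Y_\alpha$ with $|Y_\alpha|<\fc$. For finite $F\subset\Pi$,
let $Z_F(n)\subset K^n$ be the span of $\{z(n):z\in F\}$. Let $M_\alpha$ be the
set of all $x\in\Pi$ such that
\[
\{n:x(n)\in Z_F(n)\}\in\cU\quad\text{for some finite }F\subset Y_\alpha .
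\]
This is a submodule. Let $V_\alpha$ be the closure of $M_\alpha+N(1/u_\alpha)$,
and let $V=\bigcap_{\alpha<\fd}V_\alpha$. Then $V$ is closed, $L^0$--convex and
$L^0$--balanced. Also $V_\alpha\subset M_\alpha+N(2/u_\alpha)$.

To see that $V$ is $L^0$--absorbent, let $x\in Y_\gamma$ and put
$x'=x/(u_\gamma(1+\|x\|))$. If $\alpha\ge\gamma$, then $x'\in M_\alpha$. If
$\alpha<\gamma$, then $L=\{n:u_\alpha(n)\le u_\gamma(n)\}\in\cU$. In this case
$I_{L^c}x'\in M_\alpha$ and $I_Lx'\in N(1/u_\alpha)$. Hence $x'\in V$, and $V$
is an $L^0$--barrel.

For $t\in[0,1)$, let $y^t(n)$ be the standard basis vector of $K^n$ with index
$\lfloor tn\rfloor+1$. Say that a finite set $F\subset\Pi$ \emph{captures} $t$
if
\[
\big\{n:\operatorname{dist}(y^t(n),Z_F(n))\le\tfrac13\big\}\in\cU .
\]
Suppose that $F$ captures distinct numbers $t_1,\dots,t_l$. Since $\cU$ is free,
there is an $n$ for which the vectors $y^{t_i}(n)$ are orthonormal and all lie
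within $\frac13$ of $Z_F(n)$. If $\pi$ is the orthogonal projection onto
$Z_F(n)$, then
\[
\tfrac89\,l\le\sum_{i\le l}|\pi y^{t_i}(n)|^2\le\operatorname{tr}\pi\le|F| .
\]
So each $F$ captures only finitely many numbers.

Now let $\varepsilon\in L^0_{++}$. By (U2), choose $\alpha$ with
$6/\varepsilon\le_\cU u_\alpha$. The set $Y_\alpha$ has fewer than $\fc$ finite
subsets, so some $t$ is captured by none of them. We have
$\varepsilon y^t\in N(\varepsilon)$. If $\varepsilon y^t$ belonged to
$M_\alpha+N(2/u_\alpha)$, there would be a finite $F\subset Y_\alpha$ such that
\[
\operatorname{dist}(y^t(n),Z_F(n))\le\frac2{\varepsilon(n)u_\alpha(n)}\le\frac13
\]
for all $n$ in some member of $\cU$. This contradicts the choice of $t$. So $V$
contains no $N(\varepsilon)$. \fin
\end{proof}

Theorems \ref{thm:general} and \ref{thm:product} together give a
characterization with no exceptional case.

\begin{corollary}\label{cor:full}
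Assume that $\cf\fd=\cf\fc$. An $RN$ module $E$ with the countable concatenation
property is $L^0$--barreled iff there is a finite, possibly empty, union $A$ of
atoms such that $I_{A^c}E$ is finitely generated and $X_j$ is barreled for every
$\Omega_j\subset A$.
\end{corollary}

By Theorem \ref{thm:general}, the conclusion of Corollary \ref{cor:full} is
equivalent in ZFC to the statement that $\Pi$ is not $L^0$--barreled. We leave
the following question unanswered.

\medskip
\noindent{\bf Open problem.} Is it provable in ZFC that $\prod_nK^n$ is not
$L^0$--barreled?

\section{Applications to the model spaces for conditional risk measures}

Let $(\Omega,\cE,P)$ be a probability space, let $\cF\subset\cE$ be a
$\sigma$--algebra, and let $1\le p\le\infty$. Recall from \cite{FKV,GZZ} that
$\Lp=L^0(\cF)\cdot L^p(\cE)$ is a real $RN$ module with base $(\Omega,\cF,P)$.
Its $L^0$--norm is $E[|x|^p\,|\cF]^{1/p}$ for $p<\infty$, and the conditional
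essential supremum of $|x|$ for $p=\infty$. It has the countable concatenation
property, and it is $L^0$--pre-barreled by \cite[Corollary 3.42]{GZZ}. The
results of this section use no set-theoretic hypothesis.

\begin{corollary}\label{cor:Lp}
Let $(\Omega,\cF,P)$ be atomless. Then $\Lp$ is $L^0$--barreled iff, up to null
sets, $\cE$ is generated by $\cF$ and a finite partition of $\Omega$.
\end{corollary}

\begin{corollary}\label{cor:independent}
Let $\cF$ be arbitrary. Suppose that some $\cE$--measurable random variable is
independent of $\cF$ and is not almost surely finitely valued. Then $\Lp$ is
$L^0$--barreled iff $\cF$ is finite up to null sets.
\end{corollary}

Both proofs use the following observation. For a finite $\cE$--partition $\cC$
of $\Omega$, let
\[
\nu(\cC)=\sum_{C\in\cC}I_{[P(C|\cF)>0]} .
\]

\begin{lemma}\label{lem:nu}
If $A\in\cF$ and $I_A\Lp$ has $m$ generators, then $\nu(\cC)\le m$ on $A$ for
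every $\cC$.
\end{lemma}

\begin{proof}
Otherwise there are cells $C_1,\dots,C_{m+1}$ and an $\cF$--event $A'\subset A$
of positive probability on which all the $P(C_i|\cF)$ are positive. Let
$x_j=I_{C_j}$ and $g_i(x)=E[I_{C_i}x\,|\cF]$. The matrix $(g_i(x_j))$ is
diagonal and invertible on $A'$. Since $I_{A'}\Lp$ has $m$ generators, this
contradicts Lemma \ref{lem:rank}. \fin
\end{proof}

\begin{proofof}{Corollary \ref{cor:Lp}}
By Theorem \ref{thm:atomless}, we must decide when $\Lp$ is finitely generated.
If $\cE$ is generated by $\cF$ and a partition $C_1,\dots,C_m$, then
$I_{C_1},\dots,I_{C_m}$ generate $\Lp$.

Conversely, suppose that $\Lp$ has $m$ generators. The integer-valued random
variables $\nu(\cC)$ increase under refinement, and they are bounded by $m$ by
Lemma \ref{lem:nu}. Let $\nu^*$ be their essential supremum. There are a
countable $\cF$--partition $(G_k)$ of $\Omega$ and finite partitions $\cC_k$
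such that $\nu(\cC_k)=\nu^*$ on $G_k$. After refining $(G_k)$, we may assume
that for each cell $C\in\cC_k$, either $P(C|\cF)>0$ on $G_k$ or $P(C|\cF)=0$ on
$G_k$.

List the cells of the first kind as $C_{k,1},\dots,C_{k,m}$, adding empty sets
if necessary. Put $C_i=\bigcup_k(G_k\cap C_{k,i})$. Up to null sets,
$\cC=\{C_1,\dots,C_m\}$ is a partition of $\Omega$, and $\nu(\cC)=\nu^*$.

Let $H\in\cE$. Refining $\cC$ by $H$ cannot increase $\nu$, so
\[
P(C_i\cap H|\cF)\,P(C_i\setminus H|\cF)=0\qquad(i\le m).
\]
It follows that $C_i\cap H=C_i\cap[P(C_i\cap H|\cF)>0]$ for each $i$. Thus $H$
belongs to the $\sigma$--algebra generated by $\cF$ and $\cC$.
\end{proofof}

\begin{proofof}{Corollary \ref{cor:independent}}
For each $m$, the given random variable provides a partition into $m$ events of
positive probability, each independent of $\cF$. For this partition $\nu=m$ on
$\Omega$. By Lemma \ref{lem:nu}, $I_A\Lp$ is not finitely generated for any
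$A\in\cF$ with $P(A)>0$. If $\Lp$ is $L^0$--barreled, then (a) and (c) of
Theorem \ref{thm:general} force $\Omega_0$ to be null and $J$ to be finite.

Conversely, if $\cF$ is finite, then $\Lp$ is a finite direct sum of Banach
spaces carried by atoms. It is $L^0$--barreled by Lemma \ref{lem:split}.
\end{proofof}

For example, let $\Omega=[0,1]^2$ carry Lebesgue measure, let $\cE$ be the Borel
$\sigma$--algebra, and let $\cF$ be generated by the first coordinate. Then
$\Lp$ has the countable concatenation property and is $L^0$--pre-barreled, but
it is not $L^0$--barreled. This answers both questions of \cite{GZZ}. The same
holds for $L^p_{\cF_t}(\cF_T)$ when $(\cF_t)$ is a Brownian filtration and
$0<t<T$, because the increment between the times $t$ and $T$ is independent of
$\cF_t$.

Finally, consider $RLC$ modules with the countable concatenation property over
an atomless base. By Theorem \ref{thm:atomless}, the hypothesis of the
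continuity and subdifferentiability theorems of \cite{FKV} is satisfied only by
those of finite type. The versions in \cite[Theorems 3.44 and 3.45]{GZZ} apply
to all the $L^0$--pre-barreled ones, and so they are strictly more general on
this class.

\end{document}
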